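\documentclass[12pt]{article}

\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[a4paper,margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\def\vbeta{\bm{\beta}}
\def\oo{\overline{o}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of Consistency and Asymptotic Normality\\ in the Sparse $\beta$-Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sparse $\beta$-Model (S$\beta$M) of Chen, Kato and Leng describes a network by one global parameter and relatively few local ones. Their main theorem states that, when the support of the local parameters is known, the maximum likelihood estimator is uniformly consistent and asymptotically normal for dense and sparse networks alike. We give a short proof of the full theorem. The original proof approximates concentrated likelihoods to obtain consistency and then iterates stochastic expansions. We replace both stages by one deterministic lemma: the estimation error solves an exact linear system, except that the constraints may pull a coordinate of the error toward zero. The system is nearly triangular on the entire parameter space. Two scalar inequalities therefore give the rate of convergence, and the same system gives the limiting distribution. All three sparsity regimes of the theorem are handled at once. As a by-product, asymptotic normality is extended to larger supports.
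\end{abstract}

\section{Introduction}

Many observed networks have few edges overall and yet contain some very well connected nodes. A model for such data has to allow for unequal degrees without using more parameters than the edges can determine. The Erd\H{o}s-R\'enyi model, with one parameter, and the $\beta$-model, with one parameter per node, are the two extremes. For the latter, \cite{CDS2011} prove uniform consistency of the maximum likelihood estimator (MLE) and \cite{YanXu2013} prove asymptotic normality, in both cases for fairly dense networks.

The Sparse $\beta$-Model (S$\beta$M) of \cite{CKL2021} lies between these extremes. It has a global intercept, and only the nodes in a set $S$ carry parameters of their own. Theorem 1 of that paper, its main result, shows that for known $S$ the MLE is uniformly consistent and asymptotically normal, even when the size of $S$ diverges and the network is very sparse. Later work includes $\ell_1$-penalized estimation with covariates \citep{SFL2020}, ridge-penalized estimation \citep{Shao2021}, subgraph counting \citep{FJTY2026}, and an $\ell_0$-constrained method with local parameters of either sign \citep{SCW2026}. These papers study other estimators, and we know of no second proof of the theorem in its full range.

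The original proof has two stages. The first establishes consistency by approximating the concentrated likelihood of the global parameter, and then those of the local parameters, uniformly by nonrandom functions. This places the MLE in the interior of the parameter space. The second expands the score equations and substitutes the resulting error bounds into one another. The argument is written out for one of three sparsity regimes, the other two being described as analogous.

In this paper, we show that neither the approximation nor the iteration is needed. The parameter space is a rectangle, so any one coordinate of the MLE can be moved toward its true value without leaving it. This determines the sign of each score, whether or not the MLE lies on the boundary. Writing the scores exactly as linear functions of the error then bounds the error directly, with no preliminary consistency result. Where the constraints are inactive the scores vanish, and the same formulas give asymptotic normality. No matrix is inverted, and the only outside results used are Bernstein's inequality and the Lindeberg-Feller theorem.

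The ingredients have precedents. Averaging a Jacobian along a segment is used for the $\beta$-model by \cite{CDS2011}, and \cite{HW2013} exploit diagonal dominance to prove consistency in related models. \cite{Spokoiny2025} obtains general coordinatewise expansions of an MLE whose information matrix has small off-diagonal part. Coordinatewise sign conditions are a standard route to error bounds for complementarity problems; see \cite{MathiasPang1990} and \cite{ChenXiang2006}. Inequality \eqref{eq:phi} below is the self-concordance property of the logistic loss used by \cite{Bach2010}. From \cite{CKL2021} we keep the treatment of the degrees by Bernstein's inequality and a central limit theorem, and the observation that the cross terms are of lower order. Our contribution is to combine these ideas so that a single identity proves the whole theorem.

Section \ref{sec:model} describes the model. Section \ref{sec:estimation} states the theorem, the two lemmas behind our proof, and a by-product. Section \ref{sec:conclusion} concludes. Complete proofs are given in the Appendix.

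\subsection{Notation}

Let $A=(A_{ij})$ be the adjacency matrix of an undirected graph on $\{1,\dots,n\}$ without loops. The degrees are $d_i=\sum_{j\ne i}A_{ij}$, and the number of edges is $d_+=\sum_{i<j}A_{ij}$. A maximum of absolute values over the empty set is zero.

Limits are taken as $n\to\infty$. We write $a_n=\oo(b_n)$ if $a_n=O(n^{-c}b_n)$ for some constant $c>0$, and $a_n=\oo_P(b_n)$ if the same holds with $O_P$. We write $a\lesssim b$ if $a\le L_nb$ for all large $n$, where $L_n=n^{o(1)}$ is nonrandom and does not depend on the nodes involved, and $a\approx b$ if $a\lesssim b\lesssim a$. Thus $\lesssim$ absorbs constants, powers of $\log n$ and factors $e^{o(\log n)}$. A nonnegative quantity that is $\lesssim\oo(1)$ is itself $\oo(1)$.

\section{Sparse $\beta$-Model}\label{sec:model}

Let $\Lambda(x)=e^x/(1+e^x)$, and let $S\subset\{1,\dots,n\}$ be a known set of size $s_0$, which may depend on $n$. Under the S$\beta$M the variables $A_{ij}$, $i<j$, are independent, with
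\[
P(A_{ij}=1)=\Lambda(\mu+\beta_i+\beta_j),\qquad \beta_j=0\ \text{ for } j\notin S.
\]
The negative log-likelihood is
\[
\ell_n(\mu,\vbeta)=-\mu d_+-\sum_{i\in S}\beta_id_i+\sum_{i<j}\log\left(1+e^{\mu+\beta_i+\beta_j}\right).
\]
Following \cite{CKL2021}, we fix constants $\gamma\in[0,2)$ and $\alpha\in[0,1)$ with $0\le\gamma-\alpha<1$, and put
\[
\mu=-\gamma\log n+\mu^\dagger,\qquad \beta_i=\alpha\log n+\beta_i^\dagger\quad(i\in S).
\]
The vector $(\mu^\dagger,\vbeta_S^\dagger)$ ranges over the rectangle
\[
\Theta=[-M_1^\dagger,M_1^\dagger]\times[0,M_2^\dagger]^{s_0},\qquad M_1^\dagger,M_2^\dagger>0,\quad M_1^\dagger\vee M_2^\dagger=o(\log n).
\]
A subscript $0$ marks the true parameter, which may be any point of $\Theta$ and may vary with $n$. A hat marks any minimizer of $\ell_n$ over $\Theta$.

The variance of an edge is governed by $\phi(x)=\Lambda'(x)=1/(2+e^x+e^{-x})$. A shift of $x$ by $t$ changes each term of the denominator by a factor between $e^{-|t|}$ and $e^{|t|}$, so
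\begin{equation}\label{eq:phi}
e^{-|t|}\le\frac{\phi(x+t)}{\phi(x)}\le e^{|t|}\qquad\text{for all } x,t\in\mathbb{R}.
\end{equation}
We write $\sigma_{ij}=\Var(A_{ij})=\phi(\mu_0+\beta_{0i}+\beta_{0j})$. For $k\in\{+,1,\dots,n\}$, let
\[
Z_k=d_k-E[d_k],\qquad V_k=\Var(d_k),
\]
so that $V_i=\sum_{j\ne i}\sigma_{ij}$ and $V_+=\sum_{i<j}\sigma_{ij}$.

\section{Parameter Estimation in S$\beta$M}\label{sec:estimation}

\subsection{MLE with a known support}

The result to be proved is the following.

\begin{theorem}[\citealp{CKL2021}, Theorem 1]\label{thm:main}
In the setting of Section \ref{sec:model}, the following hold.
\begin{enumerate}
\item[(i)] If $s_0=\oo(n^{1-\alpha})$, then $\hat\mu^\dagger-\mu_0^\dagger=\oo_P(1)$ and $\max_{i\in S}|\hat\beta_i^\dagger-\beta_{0i}^\dagger|=\oo_P(1)$.
\item[(ii)] Suppose that $s_0=\oo(n^{(1-\alpha)/2})$ and that, for a constant $\eta>0$,
\begin{equation}\label{eq:interior}
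|\mu_0^\dagger|\le M_1^\dagger-\eta,\qquad \eta\le\beta_{0i}^\dagger\le M_2^\dagger-\eta\quad(i\in S).
\end{equation}
Then, for each fixed $F\subset S$,
\[
\Sigma_F^{-1/2}
\begin{pmatrix}
n^{1-\gamma/2}(\hat\mu^\dagger-\mu_0^\dagger)\\
n^{(1-\gamma+\alpha)/2}(\hat\beta_i^\dagger-\beta_{0i}^\dagger)_{i\in F}
\end{pmatrix}
\stackrel{d}{\to}N(\bm{0},I_{1+|F|}).
\]
Here $\Sigma_F$ is diagonal. With $t_i=\mu_0^\dagger+\beta_{0i}^\dagger$, its entries for $\mu^\dagger$ and for $\beta_i^\dagger$ are, respectively,
\[
\begin{cases}
2e^{-\mu_0^\dagger}\ \text{ and }\ e^{-t_i} & \text{if } \alpha<\gamma,\\
2e^{-\mu_0^\dagger}\ \text{ and }\ 2+e^{-t_i}+e^{t_i} & \text{if } \alpha=\gamma>0,\\
4+2e^{-\mu_0^\dagger}+2e^{\mu_0^\dagger}\ \text{ and }\ 2+e^{-t_i}+e^{t_i} & \text{if } \alpha=\gamma=0.
\end{cases}
\]
\end{enumerate}
\end{theorem}

Three quantities organize the proof:
\[
N_+=n^{2-\gamma},\qquad N_S=n^{1-\gamma+\alpha},\qquad \varepsilon=s_0n^{\alpha-1}.
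\]
The first two are the effective sample sizes for the global parameter and for one local parameter. Both are positive powers of $n$, and $N_+/N_S=n^{1-\alpha}$. The third measures the share of the network that involves $S$. The growth condition in (i) reads $\varepsilon=\oo(1)$, and the one in (ii) reads $\varepsilon(N_+/N_S)^{1/2}=\oo(1)$.

\subsection{A linear system for the estimation error}

Denote the errors by $u=\hat\mu-\mu_0$ and $v_i=\hat\beta_i-\beta_{0i}$, so that $v_i=0$ outside $S$, and let $\delta=\max_{i\in S}|v_i|$. The errors are the same with or without daggers. Define the positive weights
\[
w_{ij}=\int_0^1\phi\big(\mu_0+\beta_{0i}+\beta_{0j}+t(u+v_i+v_j)\big)\,dt,\qquad
W_i=\sum_{j\ne i}w_{ij},\qquad W_+=\sum_{i<j}w_{ij}.
\]
The next lemma holds for every graph and requires no condition on $s_0$.

\begin{lemma}[Sign lemma]\label{lem:sign}
Put
\[
\tilde u=\frac{Z_+}{W_+}-\sum_{j\in S}\frac{W_j}{W_+}v_j,\qquad
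\tilde v_i=\frac{Z_i}{W_i}-u-\sum_{j\in S\setminus\{i\}}\frac{w_{ij}}{W_i}v_j\quad(i\in S).
\]
Then $|u|\le|\tilde u|$, and $|v_i|\le|\tilde v_i|$ for all $i\in S$. Moreover, $u=\tilde u$ if $|\hat\mu^\dagger|<M_1^\dagger$, and $v_i=\tilde v_i$ if $0<\hat\beta_i^\dagger<M_2^\dagger$.
\end{lemma}

The inequalities in Lemma \ref{lem:sign} will give part (i) of the theorem, and the equalities will give part (ii). For both we need the two sums to have small total coefficients. The weights differ from the edge variances by factors $n^{o(1)}$, wherever the MLE lies in $\Theta$, so it is enough to check this for the variances.

\begin{lemma}[Variances of the degrees]\label{lem:var}
Suppose that $\varepsilon=\oo(1)$. Then, uniformly in $1\le i\le n$,
\begin{gather}
V_i=(1+o(1))\,n\phi(\mu_0+\beta_{0i}),\qquad V_+=(1+o(1))\,n^2\phi(\mu_0)/2,\label{eq:var}\\
\sum_{j\in S\setminus\{i\}}\sigma_{ij}\lesssim\varepsilon V_i,\qquad \sum_{j\in S}V_j\lesssim\varepsilon V_+.\label{eq:share}
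\end{gather}
\end{lemma}

Since $1/\phi(x)=e^{-x}(1+e^x)^2$, the formulas in \eqref{eq:var} give, uniformly in $i\in S$,
\begin{equation}\label{eq:sigma}
\frac{N_+}{V_+}=(2+o(1))\,e^{-\mu_0^\dagger}\big(1+n^{-\gamma}e^{\mu_0^\dagger}\big)^2,\qquad
\frac{N_S}{V_i}=(1+o(1))\,e^{-t_i}\big(1+n^{-(\gamma-\alpha)}e^{t_i}\big)^2.
\end{equation}
Here $\mu_0^\dagger$ and $t_i$ are $o(\log n)$. Each squared factor therefore tends to one, unless its power of $n$ has exponent zero, in which case we expand the square. It follows that the ratios in \eqref{eq:sigma} equal the entries of $\Sigma_F$ up to factors $1+o(1)$. This is the only place where the three regimes differ. In all of them, $V_+\approx N_+$ and $V_i\approx N_S$ for $i\in S$.

The same linear system also allows larger supports than part (ii) requires.

\begin{cor}[Larger supports]\label{cor:larger}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $s_0=\oo(n^{1-\alpha})$ and that $\eta\le\beta_{0i}^\dagger\le M_2^\dagger-\eta$ for $i\in F$. Then the block indexed by $F$ in Theorem \ref{thm:main}(ii) converges to $N(\bm{0},I_{|F|})$. The other true parameters may lie on the boundary.
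\item[(ii)] Under \eqref{eq:interior}, the joint limit in Theorem \ref{thm:main}(ii) holds whenever $s_0=\oo(n^{3(1-\alpha)/4})$.
\end{enumerate}
\end{cor}

\section{Conclusion}\label{sec:conclusion}

Consistency and asymptotic normality of the MLE in the S$\beta$M both follow from one exact linear system for the error. The rectangular shape of the parameter space makes the system usable on the boundary, and its $o(\log n)$ side lengths keep the coefficients under control before anything is known about the error. We do not claim that the exponent $3/4$ in Corollary \ref{cor:larger} is sharp. The results of \cite{CKL2021} for an unknown support have separate proofs, which we have not revisited.

\appendix

\section{Proofs}

\subsection{Proofs of Lemmas \ref{lem:sign} and \ref{lem:var}}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
By the fundamental theorem of calculus,
\[
\Lambda(\hat\mu+\hat\beta_i+\hat\beta_j)-E[A_{ij}]=w_{ij}(u+v_i+v_j).
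\]
Summing over all pairs, and then over the pairs containing a given $i\in S$, we find that at the MLE
\begin{align*}
\frac{\partial\ell_n}{\partial\mu}&=\sum_{i<j}w_{ij}(u+v_i+v_j)-Z_+=W_+(u-\tilde u),\\
\frac{\partial\ell_n}{\partial\beta_i}&=\sum_{j\ne i}w_{ij}(u+v_i+v_j)-Z_i=W_i(v_i-\tilde v_i).
\end{align*}
Moving $\hat\mu$ toward $\mu_0$ with the other coordinates fixed keeps the parameter in $\Theta$, and so cannot decrease $\ell_n$. Hence $u\,\partial\ell_n/\partial\mu\le0$. This says that $u^2\le u\tilde u$, which gives $|u|\le|\tilde u|$. If $\hat\mu^\dagger$ is interior to its interval, the derivative vanishes and $u=\tilde u$. The same argument applies to each $\hat\beta_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
Fix any node $i$, in $S$ or not, and put $\phi_i=\phi(\mu_0+\beta_{0i})$. For $j\notin S$ we have $\sigma_{ij}=\phi_i$, and since $s_0/n\le\varepsilon$, these terms contribute $(1+o(1))n\phi_i$ to $V_i$. For $j\in S$, \eqref{eq:phi} gives $\sigma_{ij}\le n^\alpha e^{M_2^\dagger}\phi_i$, so these terms contribute at most $e^{M_2^\dagger}\varepsilon n\phi_i=o(n\phi_i)$. This proves the first assertions of \eqref{eq:var} and \eqref{eq:share}.

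Summing the first assertion of \eqref{eq:share} over all $i$ gives the second, because $\sigma_{ij}$ is symmetric and $\sum_iV_i=2V_+$. Consequently, $2V_+=(1+o(1))\sum_{i\notin S}V_i=(1+o(1))n^2\phi(\mu_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use two textbook results. For the first, see Chapter 2 of \cite{BLM2013}. The second is the bounded case of Proposition 2.27 in \cite{vdV1998}.

\begin{lemma}[Bernstein's inequality]\label{lem:bernstein}
If $Z$ is a finite sum of independent centered variables with values in $[-1,1]$ and $V=\Var(Z)$, then $P(|Z|\ge t)\le2\exp\{-t^2/(2V+2t/3)\}$ for all $t>0$.
\end{lemma}

\begin{lemma}[Lindeberg-Feller theorem]\label{lem:clt}
Let $\bm{\xi}_n\in\mathbb{R}^m$, with $m$ fixed, be a finite sum of independent centered vectors whose entries are bounded in absolute value by constants $b_n\to0$. If $\Cov(\bm{\xi}_n)\to I_m$, then $\bm{\xi}_n\stackrel{d}{\to}N(\bm{0},I_m)$.
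\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In both parts $\varepsilon=\oo(1)$. By \eqref{eq:phi},
\begin{equation}\label{eq:compare}
\left|\log(w_{ij}/\sigma_{ij})\right|\le|u|+2\delta\le2M_1^\dagger+2M_2^\dagger=o(\log n).
\end{equation}
Thus $w_{ij}\approx\sigma_{ij}$ and $W_k\approx V_k$. By \eqref{eq:share}, there is a nonrandom $\rho\lesssim\varepsilon$ such that, for large $n$, both $\sum_{j\in S}W_j/W_+$ and every $\sum_{j\in S\setminus\{i\}}w_{ij}/W_i$ are at most $\rho$. Therefore
\begin{equation}\label{eq:key}
\left|\tilde u-\frac{Z_+}{W_+}\right|\le\rho\delta,\qquad
\left|\tilde v_i-\frac{Z_i}{W_i}\right|\le|u|+\rho\delta\quad(i\in S).
\end{equation}

\textbf{Part (i)}. Let $\mathcal{G}$ be the event that $|Z_k|\le\sqrt{V_k}\log n$ for all $k\in\{+\}\cup S$. These $V_k$ grow polynomially, so $\sqrt{V_k}\log n\le V_k$ for large $n$. Lemma \ref{lem:bernstein} and the union bound give $P(\mathcal{G}^c)\le2(n+1)e^{-3(\log n)^2/8}\to0$. On $\mathcal{G}$, we have $|Z_+|/W_+\lesssim N_+^{-1/2}$ and $|Z_i|/W_i\lesssim N_S^{-1/2}$ for $i\in S$.

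The inequalities of Lemma \ref{lem:sign}, together with \eqref{eq:key}, give
\[
|u|\le\frac{|Z_+|}{W_+}+\rho\delta,\qquad \delta\le\max_{i\in S}\frac{|Z_i|}{W_i}+|u|+\rho\delta.
\]
Substitute the first bound into the second. Since $\rho\to0$ and $N_+\ge N_S$, we obtain on $\mathcal{G}$
\begin{equation}\label{eq:rates}
\delta\lesssim N_S^{-1/2},\qquad |u|\lesssim N_+^{-1/2}+\varepsilon N_S^{-1/2}.
\end{equation}
Both bounds are $\oo(1)$, which proves (i).

\textbf{Part (ii)}. We work on $\mathcal{G}$ with $n$ large. By \eqref{eq:rates} and \eqref{eq:interior}, the MLE is interior, so $u=\tilde u$ and $v_i=\tilde v_i$. Hence \eqref{eq:key} and \eqref{eq:rates} yield
\begin{align}
\sqrt{V_+}\left|u-\frac{Z_+}{W_+}\right|&\lesssim\varepsilon(N_+/N_S)^{1/2}=\oo(1),\label{eq:linu}\\
\sqrt{V_i}\left|v_i-\frac{Z_i}{W_i}\right|&\lesssim(N_S/N_+)^{1/2}+\varepsilon=\oo(1)\quad(i\in F).\label{eq:linv}
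\end{align}
Also, $W_k/V_k\to1$ uniformly, by \eqref{eq:rates} and the first inequality in \eqref{eq:compare}.

The vector $(Z_k/\sqrt{V_k})_{k\in\{+\}\cup F}$ is a sum of independent centered vectors, one for each pair of nodes, with entries bounded by $\max_kV_k^{-1/2}\to0$. Its coordinates have variance one. Its covariances are $\sqrt{V_i/V_+}$ and $\sigma_{ij}/\sqrt{V_iV_j}$ for distinct $i,j\in F$, and these tend to zero. By Lemma \ref{lem:clt}, it converges to $N(\bm{0},I_{1+|F|})$. By \eqref{eq:linu}, \eqref{eq:linv} and Slutsky's lemma, so does $\big(\sqrt{V_+}\,u,(\sqrt{V_i}\,v_i)_{i\in F}\big)$. By \eqref{eq:sigma}, this is the vector in the theorem, up to nonrandom factors $1+o(1)$ in each coordinate.
\end{proof}

\subsection{Proof of Corollary \ref{cor:larger}}

\begin{proof}
\textbf{Part (i)}. The bound \eqref{eq:linv} uses only $\varepsilon=\oo(1)$ and the equalities $v_i=\tilde v_i$ for $i\in F$. These hold on $\mathcal{G}$ for large $n$, by \eqref{eq:rates} and Lemma \ref{lem:sign}. The rest of the argument for this block is unchanged.

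\textbf{Part (ii)}. Only \eqref{eq:linu} needs to be replaced. On $\mathcal{G}$, for large $n$, multiply $v_i=\tilde v_i$ by $W_i$, sum over $i\in S$, and insert the result into $u=\tilde u$. This gives
\[
\left|u-\frac{Z_+}{W_+}\right|\le\frac{1}{W_+}\left|\sum_{i\in S}Z_i\right|+\rho|u|+\rho^2\delta.
\]
Each edge is counted at most twice in $\sum_{i\in S}d_i$, so $\Var(\sum_{i\in S}Z_i)\le2\sum_{i\in S}V_i=o(V_+)$ by \eqref{eq:share}. After multiplication by $\sqrt{V_+}$, the first term on the right is therefore $o_P(1)$. By \eqref{eq:rates}, the other two become
\[
\lesssim\varepsilon+\varepsilon^2(N_+/N_S)^{1/2}=\varepsilon+\big(s_0n^{-3(1-\alpha)/4}\big)^2=\oo(1).
\]
Hence $\sqrt{V_+}\,(u-Z_+/W_+)=o_P(1)$, as required.
\end{proof}

\end{document}
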